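# Universal dynamics of the Schrödinger flow on Grassmannians in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schrödinger flow of maps into a complex Grassmannian is completely integrable when the domain has dimension one. We prove that on a rectangular flat two-torus it contains, up to arbitrarily small error, all finite-dimensional symplectic dynamics. Every symplectic embedding of a ball, of any dimension, is a $C^s$ limit of first return maps of the flow into the Grassmannians $Gr(2,n)$, taken modulo a torus of isometries. Every hyperbolic set of a diffeomorphism occurs exactly, up to topological conjugacy. The solutions are smooth, exist for all time, and stay arbitrarily close to a constant map. Only $n$ and the initial data depend on the dynamics to be realized. The same results hold for the non-compact duals of the Grassmannians.

## 1. Introduction

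Maps from a Riemannian manifold to a Kähler manifold form a symplectic space. The Hamiltonian flow of the energy $\frac12\int|d\gamma|^2$ on this space is the *Schrödinger flow*. If $Gr(k,n)$ is realized as the adjoint orbit of $\frac i2\,\mathrm{diag}(I_k,-I_{n-k})$ in $u(n)$, the flow is

$$\gamma_t=[\gamma,\Delta\gamma]. \tag{1.1}$$

For $Gr(1,2)=S^2$ this is the Landau–Lifshitz equation.

Two parts of the theory of (1.1) are integrable. In one space dimension, Terng and Uhlenbeck ([TU]) identified it with the matrix non-linear Schrödinger equation and described its commuting flows and symplectic structures. On a two-torus its stationary points are harmonic maps, which are also governed by an integrable system ([U], [BFPP]). One is led to ask how much of this order remains for time-dependent solutions in dimension two. Work in that dimension has concentrated on regularity and blow-up in the plane ([CSU], [BIKT], [MRR]), and on local existence on closed domains ([DW], [TZ]).

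We show that in dimension two the flow is not merely non-integrable but universal. Fix any rectangular flat two-torus $\mathbb T$, for instance the square one. Our results are the following (Theorem 5.1 and Corollary 5.2).

**(A)** Let $\Psi$ be a symplectic embedding of a ball of any even dimension. For a suitable $n$ there is a family of global smooth solutions $\gamma_u:\mathbb R\times\mathbb T\to Gr(2,n)$, parametrized by a larger ball, such that

$$\gamma_u(\tau(u),\cdot)=g(u)\,\gamma_{\Psi'(u)}(0,\cdot)\,g(u)^{-1}.$$

Here $\Psi'$ is as close to $\Psi$ in $C^s$ as we wish, $\tau(u)>0$ is a first return time, and $g(u)$ is a diagonal unitary matrix. Distinct $u$ give initial data that are not conjugate by such matrices. The solutions can be kept in any $C^\infty$ neighborhood of a constant map for all time.

**(B)** Every hyperbolic set of a diffeomorphism of a closed manifold is topologically conjugate to an invariant set of such a return map. In particular, for $n$ large, (1.1) has compact invariant sets of positive topological entropy arbitrarily near the constant maps.

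The closest earlier results that we know are these.

1. Poláčik ([Po]) realized jets of vector fields on center manifolds of parabolic equations. Our use of center manifolds follows this idea.
2. Tao embedded large classes of flows in non-linear wave equations ([Ta1]) and in the Euler equations ([Ta2]). Torres de Lizaur ([TdL]) showed that a dense set of all flows embeds in the Euler equations. In these works the non-linearity, or a Riemannian manifold of high dimension, is built to fit the given flow.
3. Turaev ([Tu]) introduced universality through rescaled return maps, and approximated symplectic maps by products of Hénon-like maps (see also [BT]). This kind of universality is known for streamlines of steady Euler flows ([BFP]) and for models of celestial mechanics ([GM]).
4. Giuliani, Guardia, Martín and Pasquali ([GGMP]) found solutions of wave, beam and Hartree equations on the two-torus that follow chaotic orbits for long finite times.

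In (A) and (B) the domain is flat and fixed, its dimension is the first one beyond the integrable case, and the target is a symmetric space. The conclusions hold for all time. As far as we know, even the existence of a horseshoe for (1.1) is new.

The results have two limitations. The integer $n$ grows with the complexity of $\Psi$, and the method does not reach the targets $Gr(1,n)$, in particular $S^2$. Also, we construct special global solutions, and prove nothing about the regularity of general ones.

The proof has three parts. In section 2 we find finite-dimensional invariant manifolds of (1.1) on which the flow is a system of classical spins. In section 3 we prove that return maps of the scalar equations $\Pi(-\partial_t^2)Y+W'(Y)=0$ approximate all symplectic maps. In section 4 we show that each such equation is a limit of flows on center manifolds of the spin systems. The AKNS recursion, which produces the conservation laws in dimension one, reappears there with time as the independent variable. Section 5 combines these facts.

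## 2. Plane waves and spin systems

In this section we reduce (1.1) on $\mathbb T$ to ordinary differential equations. Let $\Gamma\subset\mathbb R^2$ be the lattice of those $\xi$ for which $e^{i\xi\cdot x}$ is a function on $\mathbb T$. It is invariant under both coordinate reflections. Write $\gamma=i(P-\frac12 I)$, where $P$ is an orthogonal projection of rank two. Then (1.1) becomes

$$P_t=i[P,\Delta P]. \tag{2.1}$$

**2.1 Proposition.** *Let $\xi_1,\dots,\xi_n\in\Gamma$. Let $f_j(t)\in\mathbb C^2$ be row vectors solving*

$$i\dot f_j=f_j\big(2\,\xi_j\cdot A-|\xi_j|^2\big),\qquad A_\mu=\sum_l\xi_{l\mu}\,\rho_l,\qquad \rho_l=f_l^*f_l, \tag{2.2}$$

*with $\sum_l\rho_l=I$ at $t=0$. Let $F$ be the $n\times2$ matrix with rows $e^{i\xi_j\cdot x}f_j(t)$. Then $P=FF^*$ is a global solution of (2.1), and*

$$\dot\rho_j=2i\,[\xi_j\cdot A,\rho_j]. \tag{2.3}$$

PROOF. The matrices $A_1,A_2$ are Hermitian. So $|f_j|$ is constant, solutions of (2.2) are global, and (2.3) holds. Summing (2.3) gives $\frac d{dt}\sum\rho_j=2i\sum_\mu[A_\mu,A_\mu]=0$. Hence $F^*F=I$ and $P$ is a projection.

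Both sides of (2.1) are Hermitian and off-diagonal with respect to $P$. Therefore (2.1) is equivalent to $(I-P)F_t=-i(I-P)(\Delta P)F$, that is, to

$$(I-P)\Big(iF_t-\Delta F+2\sum_\mu\partial_\mu F\,F^*\partial_\mu F\Big)=0.$$

Since $F^*\partial_\mu F=iA_\mu$, the large bracket vanishes row by row by (2.2). ∎

Equations of the form (2.3) also model collective neutrino oscillations, where chaos has been observed numerically ([HH]). We will use a symmetric subsystem. Regard $\mathbb R^2$ as the plane $e_3^\perp$ in $\mathbb R^3$, and put $D_\kappa=\mathrm{diag}(1,\kappa,0)$.

**2.2 Definition.** Let $w_a\ne0$, $r_a>0$ and $\kappa_a>0$ be real numbers, $1\le a\le N$. The *spin system* with these parameters is the flow on $(S^2)^N$ given by

$$\dot S_a=r_a\,(D_{\kappa_a}y)\times S_a,\qquad y=\sum_b w_bD_{\kappa_b}S_b\in\mathbb R^2. \tag{2.4}$$

It is *commensurable* if there is a positive integer $K$ with $K(r_a,r_a\kappa_a)\in\Gamma$ for all $a$.

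Commensurable parameters are dense. The function $|y|$ is a first integral, because $y\cdot\dot y=\sum w_a(D_{\kappa_a}y)\cdot\dot S_a=0$.

**2.3 Theorem.** *Consider a commensurable spin system, and let $n=4N+2$. For each small $h>0$ there is a compact submanifold $\mathcal M_h\subset C^\infty(\mathbb T,Gr(2,n))$ with the following properties.*

*(i) $\mathcal M_h$ consists of trigonometric polynomials and is invariant under (1.1).*

*(ii) A torus $T$ of diagonal matrices in $U(n)$ acts freely on $\mathcal M_h$, and $\mathcal M_h/T=(S^2)^N$.*

*(iii) The induced vector field on the quotient is $8hK^2$ times that of (2.4).*

*(iv) $\mathcal M_h$ converges in $C^\infty$ to a constant map as $h\to0$.*

PROOF. For $S\in\mathbb R^3$ let $\widehat S$ be the corresponding combination of the Pauli matrices, so that $[\widehat S,\widehat{S'}]=2i\,\widehat{S\times S'}$. Let $G\subset SO(3)$ be the group of the four matrices $\mathrm{diag}(\epsilon_1,\epsilon_2,\epsilon_1\epsilon_2)$ with $\epsilon_\mu=\pm1$. Index the first $4N$ rows by pairs $(a,g)$, $g\in G$. Given $(S_a)\in(S^2)^N$, set

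$$\xi_{a,g}=Kr_a\,g\,(1,\kappa_a,0)^T\in\Gamma,\qquad \rho_{a,g}=\frac h{2r_a}\Big(|w_a|\,I-w_a\,\widehat{gS_a}\Big).$$

Each $\rho_{a,g}$ is non-negative of rank one, so it determines a row $f_{a,g}$ up to a phase. Since $\sum_g g=0$, we have $\sum\rho_{a,g}=cI$ with $c=2h\sum|w_a|/r_a$. Take $h$ so small that $c<1$. Let the last two rows have frequency zero and form the matrix $\sqrt{1-c}\,I$. They are constant under (2.2).

Let $\mathcal M_h$ be the set of all resulting maps $P=FF^*$. The last two columns of $P$ are $\sqrt{1-c}\,F$, so $P$ determines the rows. Changing their phases is conjugation by $T=\{\mathrm{diag}(e^{i\alpha_1},\dots,e^{i\alpha_{4N}},1,1)\}$. This proves (ii), and (iv) is clear.

For $\mu=1,2$ and $\xi,S\in\mathbb R^3$ we have $\sum_g(g\xi)_\mu\,gS=4\xi_\mu S_\mu e_\mu$. Hence

$$A_\mu=-2hK\,y_\mu\,\widehat{e_\mu},\qquad \xi_{a,g}\cdot A=-2hK^2r_a\,\widehat{gD_{\kappa_a}y}.$$

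Since $g$ preserves cross products, the four equations (2.3) for a given $a$ all reduce to $\dot S_a=8hK^2r_a(D_{\kappa_a}y)\times S_a$. Uniqueness for (2.3) gives (i) and (iii). ∎

The vector $y$ has a geometric meaning. On $\mathcal M_h$ the energy density in the direction $x_\mu$ is $\mathrm{tr}(\partial_\mu P)^2=\text{const}-16h^2K^2y_\mu^2$. So the polar angle of $y$ measures how the energy is shared between the two directions of $\mathbb T$.

Both the dimension and the rank must be at least two for this construction. In rank one the $\rho_j$ are constant scalars. In dimension one (2.3) is a Gaudin system, with Lax equation $\dot{\mathcal L}=2iz[A,\mathcal L]$ for $\mathcal L(z)=\sum\xi_j\rho_j/(\xi_j-z)$.

## 3. Return maps of a scalar equation

Let $\Pi(\lambda)=\sum_{l=0}^m c_l\lambda^l$ be a real polynomial with $c_m=1$ and $m\ge2$. We study

$$\Pi(-\partial_t^2)\,Y+W'(Y)=0 \tag{3.1}$$

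as a flow on $\mathbb R^{2m}$, with coordinates $Y,Y',\dots,Y^{(2m-1)}$. There is a unique quadratic form $\mathcal E_0$ in these coordinates such that $\partial_t\mathcal E_0=Y'\,\Pi(-\partial_t^2)Y$ for every function $Y(t)$. Thus $\mathcal E=\mathcal E_0+W(Y)$ is a first integral.

Let $B_R$ be the closed ball of radius $R$ in $\mathbb R^{2m-2}$. A *symplectic embedding of $B_1$* means the restriction of a smooth symplectic embedding of a neighborhood of $B_1$ into $\mathbb R^{2m-2}$. Throughout, $s\ge1$ is an integer.

**3.1 Definition.** A flow *realizes $\Psi:B_1\to\mathbb R^{2m-2}$ within $\varepsilon$ in $C^s$* if there are $R>1$, a $C^s$ embedding $\iota$ of $B_R$ that is nowhere tangent to the flow, and $C^s$ maps $\tau:B_1\to(0,\infty)$ and $\Psi':B_1\to\mathrm{int}\,B_R$, such that:

- $\|\Psi'-\Psi\|_{C^s}<\varepsilon$;
- for $u\in B_1$, the orbit of $\iota(u)$ first returns to $\iota(B_R)$ at time $\tau(u)$, at the point $\iota(\Psi'(u))$.

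Suppose the disc $\iota(B_R)$ has codimension one in a regular level set of a first integral. Then the implicit function theorem shows that the property is *stable*. It persists when the vector field and its first integral undergo a $C^s$-small change on a compact neighborhood of the disc and of the orbit segments involved.

In a symplectic vector space $(V,\sigma)$, a *shear along $b$* is a map $u\mapsto u+g(\sigma(b,u))\,b$ with $g$ a polynomial. The next lemma is a variant of the approximation theorems of [Fo] and [Tu], with restricted directions.

**3.2 Lemma.** *Let $\phi\mapsto b_\phi$ be a real analytic map from a connected manifold to $V$ whose image spans $V$. Then every symplectic embedding of a closed ball of $V$ is a $C^s$ limit of finite products of shears along the vectors $b_\phi$.*

PROOF. The finite products form a group $\mathcal G$. Choose a basis $b_1,b_2,\dots$ of $V$ among the $b_\phi$. None of the analytic functions $\sigma(b_i,b_\phi)$ vanishes identically. So there is $b_0=b_\phi$ with $\sigma(b_i,b_0)\neq0$ for all $i$.

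Let $T_i^t(u)=u+t\,\sigma(b_i,u)b_i$. The map $(t_1,t_2,\dots)\mapsto T_1^{t_1}T_2^{t_2}\cdots b_0$ has invertible differential at $0$, so its image contains an open set $O$. Conjugation by a linear map $C\in\mathcal G$ turns the shears along $b_0$ into the shears along $Cb_0$. Hence $\mathcal G$ contains all shears along all vectors of $O$.

The powers $\sigma(b,\cdot)^j$, $b\in O$, span the homogeneous polynomials of degree $j$. So each polynomial Hamiltonian is a finite sum of Hamiltonians whose flows lie in $\mathcal G$.

A symplectic embedding of a ball is the time-one map of a smooth time-dependent Hamiltonian (by the Alexander trick, see [MS]). Approximate this Hamiltonian in $C^{s+2}$ on a large compact set by a polynomial in $(t,u)$, and split it into such a sum. The Lie–Trotter products of the flows of the summands belong to $\mathcal G$. They converge in $C^s$ on the ball to the time-one map of the sum. ∎

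**3.3 Theorem.** *Let $\Psi$ be a symplectic embedding of $B_1\subset\mathbb R^{2m-2}$, and let $\varepsilon>0$. There are polynomials $\Pi$ and $W$ such that (3.1) realizes $\Psi$ within $\varepsilon$ in $C^s$. The disc has codimension one in a regular level set of $\mathcal E$.*

PROOF. We start from a long periodic orbit of the linear equation. Small bumps of $W$, placed at chosen local maxima of $Y$ along this orbit, will act as shears.

*Step 1: Hamiltonian form.* Take $\Pi(\lambda)=\prod_j(\lambda-\omega_j^2)$ with distinct $\omega_j>0$. Put $\Pi_j=\Pi'(\omega_j^2)$ and

$$q_j=\Pi_j^{-1}\prod_{i\ne j}(-\partial_t^2-\omega_i^2)\,Y,\qquad p_j=-\Pi_j\dot q_j .$$

Then $Y=\sum q_j$ and $\Pi_j(\ddot q_j+\omega_j^2q_j)=-\Pi(-\partial_t^2)Y$. It follows that $\mathcal E_0=-\frac12\sum\Pi_j(\dot q_j^2+\omega_j^2q_j^2)$. It also follows that (3.1) is the Hamiltonian flow of $\mathcal E$ for $\sigma=\sum dq_j\wedge dp_j$. In the coordinates $x=(q,p)$ it has the form

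$$\dot x=Lx+W'(\ell x)\,b,\qquad \ell=\sigma(b,\cdot)=\sum q_j .$$

The linear flow is $e^{tL}=R_{t\omega}$, where the $R_\phi$, $\phi\in(\mathbb R/2\pi\mathbb Z)^m$, are symplectic rotations with

$$\ell R_\phi x=\sum_j\big(q_j\cos\phi_j+\omega_j^{-1}\dot q_j\sin\phi_j\big).$$

Set $b_\phi=R_\phi^{-1}b$, so that $\ell R_\phi=\sigma(b_\phi,\cdot)$.

*Step 2: the available shears.* Choose the $\omega_j$ rationally independent. Let $x_0$ be the point $q_j=1$, $\dot q_j=0$, and put $v=Lx_0$ and $Y_0(t)=\ell e^{tL}x_0$. Let

$$Z=\Big\{\phi:\ \phi_j=\arcsin z_j,\ \ |z|<\tfrac12,\ \ \sum\omega_jz_j=0\Big\}.$$

If $t\omega\in Z$, then $t$ is a non-degenerate local maximum of $Y_0$. For $\phi\in Z$ we have $\sigma(b_\phi,v)=-\sum\omega_j\sin\phi_j=0$.

We claim that the $b_\phi$, $\phi\in Z$, span the symplectic complement $v^\sigma$. Suppose $\ell R_\phi x=0$ for all $\phi\in Z$. The parts of this identity that are odd and even in $z$ vanish separately. The odd part shows that $(\dot q_j)$ is proportional to $(\omega_j^2)$. The even part is $\sum q_j\sqrt{1-z_j^2}=0$. Restrict it to the line on which $z_i=t/\omega_i$, $z_j=-t/\omega_j$ and the other coordinates vanish. The functions $1$, $\sqrt{1-t^2/\omega_i^2}$ and $\sqrt{1-t^2/\omega_j^2}$ are linearly independent, so $q_i=q_j=0$. Thus $x$ is a multiple of $v$, which proves the claim.

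Fix a hyperplane $H$ transverse to $v$. Identify $V=v^\sigma/\mathbb Rv$ with $v^\sigma\cap H$, and symplectically with $\mathbb R^{2m-2}$. A shear along $b_\phi$, $\phi\in Z$, preserves $v^\sigma$ and commutes with translation by $v$. So it induces a shear of $V$. By Lemma 3.2 there are $\phi^1,\dots,\phi^r\in Z$ and polynomials $g_i$ for which the product of the shears

$$u\mapsto u+g_i(\sigma(b_{\phi^i},u))\,b_{\phi^i}$$

induces a map within $\varepsilon/2$ of $\Psi$.

*Step 3: a periodic orbit.* The flow $t\mapsto t\omega$ on the $m$-torus is minimal and transverse to $Z$. After moving the $\phi^i$ slightly, we may assume $\phi^i=t_i\omega$ with $0<t_1<\dots<t_r$. Now replace $\omega$ by a nearby rational vector for which $e^{tL}$ has least period $t_*>t_r$. Write $\ell_t=\ell e^{tL}$ and $b_t=e^{-tL}b$.

Next perturb $x_0$. The map $(x,t)\mapsto\ell_tLx$ is a submersion, so by Sard's theorem we may assume that $Y_0$ is a Morse function on $\mathbb R/t_*\mathbb Z$. The critical value at a critical point $t$, as a function of $x_0$, has differential $\ell_t$. Moreover $\ell_t\neq\ell_{t'}$ unless $t\equiv t'$ modulo $t_*$. So we may also assume that the critical values are distinct, and that those near $t_1,\dots,t_r$ differ from $Y_0(0)$.

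We keep the notation $t_i$ for the perturbed maxima, and $v$, $V$ for the perturbed objects. The new $V$ is identified with the old one by a linear map close to the identity. If all the perturbations are small, then the product $\mathcal S=\mathcal S_r\circ\dots\circ\mathcal S_1$ of

$$\mathcal S_i(u)=u+g_i(\ell_{t_i}u)\,b_{t_i}$$

induces a map of $V$ within $3\varepsilon/4$ of $\Psi$.

*Step 4: the potential.* Let $Y_0''(t_i)=-2a_i<0$. Given a compact interval $I$, there is $W_i\in C_c^\infty(\mathbb R)$ with

$$\int_{\mathbb R}W_i'(z-a_i\tau^2)\,d\tau=g_i(z),\qquad z\in I. \tag{3.2}$$

Indeed, the operator $\mathcal Ag(z)=\int g(z-a_i\tau^2)\,d\tau$ commutes with $d/dz$, and polar coordinates give $\mathcal A^2g=\frac{\pi}{a_i}\int_{-\infty}^zg$. So we cut off $g_i$ outside $I$, put $W_i=\frac{a_i}\pi\mathcal Ag_i$, and cut off $W_i$ to the right of $I$.

Fix a compact neighborhood $\mathcal N\subset\mathbb R^{2m}$ of $B_1\subset V$. Take $I$ to contain all $\ell_{t_i}\mathcal S_{i-1}\cdots\mathcal S_1(\mathcal N)$ in its interior. For small $\eta>0$ define

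$$W(Y)=\eta^{3/2}\sum_iW_i\Big(\frac{Y-Y_0(t_i)}\eta\Big).$$

The substitution $x=e^{tL}(x_0+\eta u)$ turns (3.1) into

$$\dot u=\eta^{-1/2}\sum_iW_i'\Big(\frac{Y_0(t)-Y_0(t_i)}\eta+\ell_tu\Big)\,b_t .$$

For bounded $u$ and $0\le t\le t_*$, the right side vanishes outside finitely many intervals, which are of two kinds.

The first kind have length $O(\eta)$. They surround the points where $Y_0$ crosses a level $Y_0(t_i)$ transversally. The flow across such an interval is $\mathrm{id}+O(\eta^{1/2})$ in $C^s$.

The second kind have length $O(\eta^{1/2})$ and surround the $t_i$. In the time $\tau=\eta^{-1/2}(t-t_i)$, the equation converges with all $u$-derivatives to

$$\frac{du}{d\tau}=W_i'(\ell_{t_i}u-a_i\tau^2)\,b_{t_i}.$$

Since $\ell_{t_i}b_{t_i}=0$, the quantity $\ell_{t_i}u$ is constant for this equation. By (3.2) its flow across the interval is $\mathcal S_i$. Therefore $u$ stays bounded, and the map $u(0)\mapsto u(t_*)$ converges to $\mathcal S$ in $C^s(\mathcal N)$ as $\eta\to0$.

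*Step 5: the return map.* The function $W$ vanishes near $\ell x_0$, and $d\mathcal E(x_0)=\sigma(v,\cdot)\neq0$. So the set

$$\{u\in H:\ \mathcal E(x_0+\eta u)=\mathcal E(x_0)\}$$

contains a graph over any given $B_R\subset V$, and this graph converges smoothly to $B_R$. Take it as the disc, with $R>1+\max|\Psi|+\varepsilon$.

A point $x_0+\eta u(t_*)$ reaches $x_0+H$ after a further time $O(\eta)$. In the variable $u$, this last motion converges to the projection onto $H$ along $v$. Hence the return map converges in $C^s$ to the map induced by $\mathcal S$ on $V$. It is the first return, since the orbit stays within $O(\eta)$ of the simple closed curve $e^{tL}x_0$.

Fix a small $\eta$. By stability and the Weierstrass theorem, $W$ can be replaced by a polynomial. ∎

## 4. Center manifolds of spin systems

We now find the equations (3.1) inside the spin systems. Fix integers $m,d\ge2$. Put

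$$e(\theta)=(\cos\theta,\sin\theta,0),\qquad e^\perp=e_3\times e,\qquad \nu_\kappa(\theta)=|D_\kappa e(\theta)|.$$

Differentiating $|D_\kappa y|$ in polar coordinates gives

$$\nu_\kappa^{-1}D_\kappa^2e=\nu_\kappa\,e+\nu_\kappa'\,e^\perp. \tag{4.1}$$

Consider spin systems with all $\kappa_a\in\{1,\dots,d+1\}$. Their *moments* are

$$M_{\kappa,l}=\sum_{a:\,\kappa_a=\kappa}w_a\,r_a^{-2l},\qquad 0\le l\le m .$$

We impose the conditions

$$M_{1,0}=M_{1,m}=1,\qquad M_{\kappa,l}=0\ \text{ for all other }(\kappa,l). \tag{4.2}$$

Then, for each $\theta$, the point $S(\theta)$ with components $S_a=D_{\kappa_a}e/\nu_{\kappa_a}$ has $y=e(\theta)$ and is an equilibrium. Let $S^0=S(\pi/4)$.

The first task is to leave only $2m$ neutral directions at $S^0$. We remove each unwanted oscillation by putting it in resonance with an additional light spin, as in a Krein collision.

**4.1 Proposition.** *There is a spin system satisfying (4.2), with at least $m+1$ distinct values of $r_a$ for each $\kappa$, whose linearization $\mathcal L$ at $S^0$ has the following properties.*

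*(i) Zero is an eigenvalue of algebraic multiplicity $2m$, and there is no other eigenvalue on the imaginary axis.*

*(ii) Let $\vartheta$ be the differential of $\arg y$ at $S^0$. Then $\vartheta,\vartheta\mathcal L,\dots,\vartheta\mathcal L^{2m-1}$ are linearly independent on the generalized kernel of $\mathcal L$.*

PROOF. Put $\nu_a=\nu_{\kappa_a}(\pi/4)$, $\Omega_a=r_a\nu_a$ and $\chi_a=\kappa_a/\nu_a^2$. Write $\delta S_a=x_an_a+z_ae_3$, where $n_a=e_3\times S^0_a$. Since $n_a\cdot D_{\kappa_a}e^\perp=\nu_a\chi_a$ and $n_a\cdot D_{\kappa_a}e=0$, the linearized equations are

$$\dot x_a=-\Omega_az_a,\qquad \dot z_a=\Omega_a(x_a-\chi_a\vartheta),\qquad \vartheta=\sum_b w_b\nu_b\chi_bx_b. \tag{4.3}$$

So $\ddot x=-\mathcal Kx$, where $\mathcal K$ is a rank one perturbation of $\mathrm{diag}(\Omega_a^2)$, and

$$\det(\mathcal K-\lambda)=\mathcal D(\lambda)\prod_a(\Omega_a^2-\lambda),\qquad \mathcal D(\lambda)=1-\sum_a\frac{w_a\nu_a\chi_a^2\,\Omega_a^2}{\Omega_a^2-\lambda}.$$

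The eigenvalues of $\mathcal L$ are $\pm\sqrt{-\lambda}$, where $\lambda$ runs over the roots of this polynomial. If the $\Omega_a$ are distinct, these roots are exactly the zeros of $\mathcal D$. Expanding at the origin and using (4.2), we get $\mathcal D(\lambda)=-\lambda^m+O(\lambda^{m+1})$. So for (i) we must arrange that $\mathcal D$ has no positive zero.

Begin with $m+2$ spins for each $\kappa$, with all $\Omega_a$ distinct. For each $\kappa$, (4.2) is a Vandermonde system. Its solutions form a line whose direction has no zero entry. So we can solve it with all $w_a\ne0$.

Suppose $\mathcal D(\lambda)=c(\lambda-\lambda_0)^j+\cdots$, with $\lambda_0>0$, $c\neq0$ and $j\ge1$. Note that $\lambda_0$ is not one of the poles $\Omega_a^2$. Add a spin with $\kappa=1$, $r=\sqrt{\lambda_0}$ and a small weight $w$. Restore (4.2) by changing $m+1$ of the old weights by $O(w)$. Near $\lambda_0$ the new function is

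$$\mathcal D_w(\lambda)=\mathcal D(\lambda)+\frac{w\lambda_0}{\lambda-\lambda_0}+O(w).$$

Put $\lambda=\lambda_0+|w|^{1/(j+1)}\zeta$. As $w\to0$ with fixed sign,

$$|w|^{-1}(\lambda-\lambda_0)\,\mathcal D_w(\lambda)\longrightarrow c\,\zeta^{j+1}+\lambda_0\,\mathrm{sgn}\,w$$

locally uniformly in $\zeta$. This locates all $j+1$ zeros near $\lambda_0$. If $j$ is odd, we can choose the sign of $w$ so that none of them is real. If $j$ is even, at most one is real. In both cases fewer than $j$ real zeros remain near $\lambda_0$.

The zero at the origin keeps its order $m$, and the other zeros move continuously. So the number of positive zeros, counted with multiplicity, has decreased. Finitely many such steps give (i).

For (ii), consider the common kernel of the listed functionals inside the generalized kernel. It is invariant under $\mathcal L$. If it were non-zero, it would contain a non-zero vector with $\mathcal L(x,z)=0$ and $\vartheta=0$. This is impossible by (4.3). ∎

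Next we describe how a spin follows a slowly turning field. Let $\partial$ be the total derivative on functions of $\theta,\theta',\theta'',\dots$. The recursion below is the $su(2)$ case of the AKNS recursion used in section 4 of [TU], written in a moving frame.

**4.2 Lemma.** *For each $\kappa$ there are $\mathbb R^3$-valued functions $Q_{\kappa,l}(\theta,\dots,\theta^{(l)})$ such that $Q_{\kappa,0}=D_\kappa e/\nu_\kappa$ and, for $l\ge1$,*

$$D_\kappa e\times Q_{\kappa,l}=\partial Q_{\kappa,l-1},\qquad \sum_{i+j=l}Q_{\kappa,i}\cdot Q_{\kappa,j}=0. \tag{4.4}$$

*They lie in $\mathbb R^2$ for even $l$, and in $\mathbb Re_3$ for odd $l$. For $l\ge1$ we have $Q_{1,2l}=\alpha_le+\beta_le^\perp$, where:*

*(i) $\alpha_l$ and $\beta_l-(-1)^l\theta^{(2l)}$ are polynomials in $\theta',\dots,\theta^{(2l-1)}$ without constant or linear terms;*

*(ii) $\partial\alpha_l=\theta'\beta_l$.*

PROOF. We drop $\kappa$. The two equations (4.4) determine the components of $Q_{l+1}$ normal and parallel to $Q_0$, provided that $Q_0\cdot\partial Q_l=0$. This is clear for $l=0$. For $l\ge1$, differentiating the second equation gives

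$$Q_0\cdot\partial Q_l=-\sum_{i+j=l+1,\ i,j\ge1}Q_i\cdot(D_\kappa e\times Q_j),$$

and the sum vanishes by antisymmetry. The parity statement follows by induction.

Now let $\kappa=1$, and write $Q_{2l+1}=\zeta_le_3$. We have $\partial e=\theta'e^\perp$ and $\partial e^\perp=-\theta'e$. So the first equation of (4.4) gives

$$\partial\alpha_l=\theta'\beta_l,\qquad \zeta_l=-\partial\beta_l-\theta'\alpha_l,\qquad \beta_{l+1}=\partial\zeta_l,$$

with $\alpha_0=1$ and $\beta_0=0$. The second gives $2\alpha_l=-\sum_{0<i<2l}Q_i\cdot Q_{2l-i}$. Statement (i) follows by induction. ∎

We need the center manifold theorem with parameters in the following form ([Ca], [V]). Let $\mathcal V_p$ be a smooth family of vector fields, and let $\mathcal V_{p_0}$ vanish at a point. Choose coordinates $(x_c,x_h)$ centered there, along the spectral subspaces for the eigenvalues on and off the imaginary axis. Then for each finite $s'$ there is a $C^{s'}$ function $g(x_c,p)$ near $(0,p_0)$ whose graphs $x_h=g(x_c,p)$ are tangent to $\mathcal V_p$. Both $g$ and $\partial_{x_c}g$ vanish at $(0,p_0)$.

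**4.3 Theorem.** *Let $\Pi$ and $W$ be polynomials as in (3.1), and let $\mathcal B\subset\mathbb R^{2m}$ be a closed ball. There are commensurable spin systems, and $C^{s+1}$ embeddings of $\mathcal B$ into $(S^2)^N$ with image tangent to the flow, with the following property. In the coordinates of $\mathcal B$, a positive constant multiple of the vector field (2.4) and an affine function of $|y|$ are arbitrarily $C^s$-close to the vector field of (3.1) and to $\mathcal E$.*

PROOF. Put $\mathcal U(Y)=W(Y)+\frac12c_0Y^2$, and choose $d\ge\max(2,\deg\mathcal U)$. Let $p_0$ be the parameters given by Proposition 4.1. Let $\mathcal V_p$ be the vector field (2.4), where $p=(w_a,r_a,\kappa_a)$ varies freely near $p_0$.

Let $\mathcal C_p$ be the $2m$-dimensional center manifolds at $S^0$, of class $C^{s'}$. Below we lose a number of derivatives that depends only on $m$. We fix $s'$ large enough to allow for this. All $O$-terms hold in the corresponding $C^j$ norms on compact sets.

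*Step 1: coordinates.* Put $\theta_j=\mathcal V_p^{\,j}(\arg y)$. By Proposition 4.1(ii), the functions $\theta_0,\dots,\theta_{2m-1}$ are coordinates on $\mathcal C_p$. In these coordinates,

$$\mathcal V_p=(\theta_1,\dots,\theta_{2m-1},\theta_{2m}).$$

The vector function $\Xi=x_h-g(x_c,p)$ vanishes exactly on $\mathcal C_p$, and $\mathcal V_p\Xi$ vanishes there too. Hence

$$\mathcal V_p\Xi=B\,\Xi \tag{4.5}$$

for a matrix function $B$. At $(S^0,p_0)$, $B$ is the hyperbolic block of $\mathcal L$, so $B$ is invertible nearby. These facts hold in a fixed neighborhood of $(S^0,p_0)$. Choose $\delta_0>0$ so that $(S(\theta),p_0)$ lies in that neighborhood for $|\theta-\pi/4|\le\delta_0$.

*Step 2: an approximate solution.* Let $\tau_1,\dots,\tau_{d+1}$ be any real numbers, and put $U=\sum\tau_\kappa\nu_\kappa$. Consider the equation and the function

$$\sum_{l=1}^mc_l\beta_l+U'(\theta)=0,\qquad \mathcal F=\sum_{l=1}^mc_l\alpha_l+U(\theta). \tag{4.6}$$

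By Lemma 4.2(i), the equation can be solved for $\theta^{(2m)}$. It defines a vector field $X$ in the variables $(\theta,\dots,\theta^{(2m-1)})$. We work on a compact box on which $|\theta-\pi/4|\le\delta_0$.

For small $\epsilon>0$, change the weights of $p_0$ so that

- $M_{\kappa,0}$ increases by $\epsilon^{2m}\tau_\kappa$ for every $\kappa$;
- $M_{1,l}=c_l\,\epsilon^{2m-2l}$ for $1\le l\le m$;
- the remaining moments stay zero.

By the Vandermonde determinant, this can be done with parameters $p=p_0+O(\epsilon^2)$.

Define a map $\Phi$ from the box to $(S^2)^N$ by normalizing the vectors

$$\sum_{l=0}^{2m}(\epsilon/r_a)^l\,Q_{\kappa_a,l},$$

where $\theta^{(2m)}$ is given by (4.6). By (4.4) their lengths are $1+O(\epsilon^{2m+1})$, and

$$r_a\,D_{\kappa_a}e\times\Phi_a=\epsilon\,X\Phi_a+O(\epsilon^{2m+1}).$$

The odd terms do not contribute to $y$. Using (4.1) and (4.6), we find

$$
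\begin{aligned}
y\circ\Phi&=\sum_\kappa\sum_{l=0}^m\epsilon^{2l}M_{\kappa,l}\,D_\kappa Q_{\kappa,2l}+O(\epsilon^{2m+1})\\
&=e+\epsilon^{2m}\Big(\sum_{l=1}^mc_lQ_{1,2l}+Ue+U'e^\perp\Big)+O(\epsilon^{2m+1})\\
&=(1+\epsilon^{2m}\mathcal F)\,e+O(\epsilon^{2m+1}).
\end{aligned}\tag{4.7}
$$

Since $D_{\kappa_a}e\times\Phi_a=O(\epsilon)$, it follows that $\mathcal V_p\circ\Phi=\epsilon X\Phi+O(\epsilon^{2m+1})$. So for any function $\varphi$ with bounded derivatives,

$$(\mathcal V_p\varphi)\circ\Phi=\epsilon\,X(\varphi\circ\Phi)+O(\epsilon^{2m+1}). \tag{4.8}$$

*Step 3: comparison with the center manifold.* We have $\Phi=S(\theta)+O(\epsilon)$, so Step 1 applies on the image of $\Phi$. Equations (4.5) and (4.8) give

$$\Xi\circ\Phi=\epsilon\,(B\circ\Phi)^{-1}X(\Xi\circ\Phi)+O(\epsilon^{2m+1}).$$

Start from $\Xi\circ\Phi=O(1)$ and apply this $2m+1$ times. The result is $\Xi\circ\Phi=O(\epsilon^{2m+1})$. Thus the projection $\tilde\Phi$ of $\Phi$ to $\mathcal C_p$ along the $x_h$ directions differs from $\Phi$ by $O(\epsilon^{2m+1})$.

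By (4.7), and by (4.8) applied inductively in $j$,

$$\theta_j\circ\tilde\Phi=\epsilon^j\theta^{(j)}+O(\epsilon^{2m+1})\quad(0\le j\le2m),\qquad |y|\circ\tilde\Phi=1+\epsilon^{2m}\mathcal F+O(\epsilon^{2m+1}).$$

Use the coordinates $\epsilon^{-j}\theta_j$, $0\le j<2m$, on $\mathcal C_p$. In them $\tilde\Phi=\mathrm{id}+O(\epsilon^2)$, and the last component of $\epsilon^{-1}\mathcal V_p$ is $\epsilon^{-2m}\theta_{2m}$. We conclude that

$$\epsilon^{-1}\mathcal V_p\to X,\qquad \epsilon^{-2m}(|y|-1)\to\mathcal F \tag{4.9}$$

in $C^s$ on compact subsets of the interior of the box, as $\epsilon\to0$. The number $\delta_0$ does not depend on the $\tau_\kappa$.

*Step 4: choice of the potential.* The $d$-jets of $\nu_1,\dots,\nu_{d+1}$ at $\pi/4$ are linearly independent. To see this, write $\nu_\kappa=\cos\theta\,\sqrt{1+\kappa^2z}$, where $z=\tan^2\theta$ is a coordinate near $\pi/4$. The $j$-th derivative of the square root at $z=1$ is

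$$j!\binom{1/2}{j}\sqrt{1+\kappa^2}\,\Big(\frac{\kappa^2}{1+\kappa^2}\Big)^j,$$

and this gives a Vandermonde matrix up to non-zero factors.

So for $\delta>0$ we can choose $\tau_\kappa=O(\delta^{2-d})$ such that the Taylor polynomial of degree $d$ of $U$ at $\pi/4$ is $\delta^2\,\mathcal U((\theta-\pi/4)/\delta)$. By Taylor's theorem,

$$\delta^{-2}\,U(\pi/4+\delta Y)=\mathcal U(Y)+O(\delta)$$

with all derivatives on bounded sets.

Substitute $\theta=\pi/4+\delta Y$ in (4.6), and let $\delta\to0$. By Lemma 4.2(i), the equation converges to

$$\sum_{l=1}^m(-1)^lc_lY^{(2l)}+\mathcal U'(Y)=0,$$

which is (3.1). By Lemma 4.2(ii), the quadratic part of $\alpha_l$ has total derivative $(-1)^l\theta'\theta^{(2l)}$. Hence $\delta^{-2}\mathcal F\to\mathcal E$.

Now fix $\delta$ so small that these errors are small on $\mathcal B$, and that $|\delta Y|<\delta_0$ there. Next fix $\epsilon$ so that the errors in (4.9) are small in the variable $Y$. Finally, $\mathcal C_p$ and the flow on it depend continuously on $p$ in the norms used. So we can move $p$ to a nearby commensurable value. ∎

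## 5. Universal dynamics on $Gr(2,n)$

We can now prove the results announced in the introduction.

**5.1 Theorem.** *Let $\mathbb T$ be a rectangular flat two-torus. Let $\Psi$ be a symplectic embedding of a closed unit ball of any even dimension, and let $s\ge1$ and $\varepsilon>0$. Then there is an $n$ such that every neighborhood of a constant map in $C^\infty(\mathbb T,Gr(2,n))$ contains a compact finite-dimensional manifold $\mathcal M$ with the following properties.*

*(i) The Schrödinger flow is defined for all time on $\mathcal M$ and preserves it.*

*(ii) A torus $T\subset U(n)$ of isometries of the target acts freely on $\mathcal M$ and commutes with the flow.*

*(iii) The flow on $\mathcal M/T$ realizes $\Psi$ within $\varepsilon$ in $C^s$.*

PROOF. Theorem 3.3 gives an equation (3.1) that realizes $\Psi$ within $\varepsilon$, on a disc of codimension one in a regular level set of $\mathcal E$. Let $\mathcal B$ contain the disc and the orbit segments in its interior.

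Apply Theorem 4.3. Since $|y|$ is a first integral of (2.4), stability shows that some commensurable spin system realizes $\Psi$ within $\varepsilon$. Take $\mathcal M=\mathcal M_h$ from Theorem 2.3, with $h$ small. The constant change of time does not affect return maps. ∎

The disc is contractible, so it lifts from $\mathcal M/T$ to $\mathcal M$. This gives the family $\gamma_u$ of statement (A).

**5.2 Corollary.** *Let $\Lambda$ be a compact hyperbolic set of a smooth diffeomorphism $f$ of a closed manifold. For a suitable $n$, every neighborhood of a constant map in $C^\infty(\mathbb T,Gr(2,n))$ contains a compact invariant set of the Schrödinger flow whose quotient by a torus of isometries is a suspension of $f|_\Lambda$, with a continuous positive roof function. In particular, for all large $n$ there are such invariant sets with positive topological entropy.*

PROOF. We first place $\Lambda$ inside a symplectic map. Embed the manifold $M$ in $\mathbb R^l$, and extend $f$ and $f^{-1}$ to smooth maps $f_+$ and $f_-$ of $\mathbb R^l$. Then

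$$(x,z)\mapsto\big(z+f_+(x),\ x-f_-(z+f_+(x))\big)$$

is a diffeomorphism of $\mathbb R^{2l}$ that restricts to $f$ on $M\times\{0\}$. Compose it with a diffeomorphism that fixes $M\times\{0\}$ pointwise and contracts its normal bundle very strongly. The set $\Lambda$ is hyperbolic for the composition.

The cotangent lift of the composition is a symplectic diffeomorphism $\Psi$ of $\mathbb R^{4l}$. The copy of $\Lambda$ in the zero section is hyperbolic for $\Psi$. After conjugating by a dilation, it lies in the interior of $B_1$.

Hyperbolic sets are structurally stable: every map $C^1$-close to $\Psi$ has a nearby invariant set on which it is topologically conjugate to $\Psi|_\Lambda$ ([KH], Theorem 18.2.1). Apply this to the first return map given by Theorem 5.1. The orbits through the resulting set form the required suspension in $\mathcal M/T$, and we take its preimage in $\mathcal M$.

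If $\Lambda$ is a horseshoe, the suspension has positive entropy, and so does the flow on its preimage. Larger $n$ are obtained from the inclusions $P\mapsto P\oplus0$. ∎

**5.3 Corollary.** *Theorem 5.1 and Corollary 5.2 also hold:*

*(i) for the targets $Gr(k,n)$, with any fixed $k\ge2$;*

*(ii) for the non-compact duals $U(2,n-2)/(U(2)\times U(n-2))$;*

*(iii) for any domain that is the Riemannian product of $\mathbb T$ with a closed manifold.*

PROOF. For (i), the map $P\mapsto P\oplus I_{k-2}$ takes solutions of (2.1) to solutions. For (iii), use maps that are constant on the second factor.

For (ii), let $\eta=\mathrm{diag}(-I_{n-2},I_2)$. The target is the space of projections $P=FF^*\eta$ with $F^*\eta F=I$, and its Schrödinger flow is again (2.1). Proposition 2.1 holds with $F^*\eta$ in place of $F^*$, and with $\rho_l=\eta_{ll}f_l^*f_l$. In the proof of Theorem 2.3, replace $|w_a|$ by $-|w_a|$ in the definition of $\rho_{a,g}$, and replace $1-c$ by $1+c$. The matrices $A_\mu$ are unchanged, and so is the spin system. ∎
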